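\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}

\title[Analytic sets with slowly growing equations]{Liouville's theorem for analytic sets with slowly growing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every codimension, how slowly entire functions must grow in order that Liouville's theorem hold on each irreducible component of their common zero set. The answer is the one predicted by B\'ezout's theorem, although the B\'ezout estimate fails for these components. As an application, we describe the sets that are existentially definable from slowly growing functions. We also show that no growth condition allowing transcendental functions of two variables guarantees quasiminimality.
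\end{abstract}

\maketitle

\section*{Introduction}

An irreducible analytic set $X\subset\C^N$ has the \emph{Liouville property} if every plurisubharmonic (psh) function on its regular part $X_{\reg}$ that is bounded above is constant. Algebraic varieties have this property, whereas a properly embedded disc does not. We ask where the transition occurs, in terms of the growth of the equations of $X$.

For an entire function $f$ on $\C^N$, let $M(r,f)$ be the maximum of $|f|$ on the polydisc $\{\|z\|\le r\}$, where $\|z\|=\max_j|z_j|$. Given a nondecreasing function $\psi\colon[e,\infty)\to[1,\infty)$, let $\cE_\psi$ be the class of entire functions, in any number of variables, such that
\begin{equation*}
  \log M(r,f)\le C\,\psi(r)\log r\quad\text{for $r\ge e$},
\end{equation*}
with $C$ depending on $f$. One may think of $\psi(r)$ as the degree of $f$ as seen at radius $r$. When $\psi$ is bounded, $\cE_\psi$ consists of the polynomials.

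\begin{ThmA}
For any integer $p\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] Every irreducible component of codimension $p$ of the common zero set of any family of functions in $\cE_\psi$ has the Liouville property.
\item[(ii)] We have
\begin{equation}\label{eq:test}
  \int_e^\infty\frac{dr}{r\,\psi(r)^p}=\infty.\tag{$\ast$}
\end{equation}
\end{itemize}
\end{ThmA}

Thus the growth $\log M(r,f)=O((\log r)^{\gamma})$ forces the Liouville property in codimension $p$ exactly when $\gamma\le1+1/p$. No genericity or transversality is assumed, and the zero set may have components of other dimensions.

The classical criteria are phrased in terms of the projective volume $n_X(r)$, that is, the volume of $X$ in the ball of radius $r$ divided by $r^{2\dim X}$. They go back to Sibony and Wong~\cite{SW80}, with refinements by Kaneko~\cite{Kan89} and Takegoshi~\cite{Tak93}, and give the Liouville property when $\int^\infty dr/(r\,n_X(r))=\infty$. For $p=1$, Jensen's formula controls $n_X$ by $\psi$, so the implication (ii)$\Rightarrow$(i) is known for hypersurfaces.

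For $p\ge2$ one would need a B\'ezout estimate bounding $n_X$ by $\psi^p$. Cornalba and Shiffman~\cite{CS72} showed that there is no such estimate. Irreducibility does not help: as we check in \S\ref{S:example}, an irreducible curve in $\C^3$ can have arbitrarily large area growth and yet be a component of the zero set of two arbitrarily slow functions. Hence Theorem~A cannot be deduced from a volume criterion. To my knowledge, it was not known for any $p\ge2$ that (i) holds for some unbounded $\psi$.

The main case is that of curves. Let $f_1,\dots,f_p\in\cE_\psi$ be functions of $(z_0,\dots,z_p)$, and set
\begin{equation*}
  J:=\det\left(\frac{\partial f_i}{\partial z_j}\right)_{1\le i,j\le p}
  \quad\text{and}\quad
  Y:=\{f_1=\dots=f_p=0,\ J\ne0\}.
\end{equation*}

\begin{ThmAp}
If \eqref{eq:test} holds, then every connected component of the Riemann surface $Y$ is parabolic.
\end{ThmAp}

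\smallskip
Because these results apply to every component, rather than to generic fibers of a map, they have consequences in model theory. For $\alpha\ge0$, let $\cS_\alpha$ be the class of entire functions that lie in $\cE_{(\log r)^{\alpha+\e}}$ for every $\e>0$. Consider the structure $(\C,+,\cdot,\cS_\alpha)$, with a symbol for each function in $\cS_\alpha$. Recall that a subset of $\C$ is \emph{polar} if it has logarithmic capacity zero.

\begin{ThmB}
In $(\C,+,\cdot,\cS_0)$, every existentially definable subset of $\C$ is countable or has polar complement. In contrast, for every $\alpha>0$, some nonempty bounded open subset of $\C$ is existentially definable in $(\C,+,\cdot,\cS_\alpha)$.
\end{ThmB}

A structure on $\C$ is \emph{quasiminimal} if each definable subset of $\C$ is countable or has countable complement. One might hope to improve ``polar'' to ``countable'' in Theorem~B by imposing still slower growth. This is impossible.

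\begin{ThmC}
For every unbounded $\psi$ there is a map $F\colon\C^2\to\C^2$, with components in $\cE_\psi$, such that the set $\{a\in\C\mid(a,1)\in F(\C^2)\}$ contains a disc and is disjoint from a Cantor set. In particular, $(\C,+,\cdot,F)$ is not quasiminimal.
\end{ThmC}

We do not decide whether functions of one variable suffice in Theorem~C, nor whether $\R$ can be defined in $(\C,+,\cdot,\cS_0)$ by a formula with alternating quantifiers.

\smallskip
Here is the idea behind Theorem~A$'$. At radius $R$, our functions agree with polynomials of degree comparable to $n\approx\psi(R^3)$, up to an error $R^{-Cn}$. The part of $Y$ on which $\|z\|\le R$ and $|J|\ge R^{-n}$ is insensitive to this error, and so it obeys B\'ezout's theorem. Any excess area lies where $J$ is smaller, and we discard it with a logarithmic cutoff in $|J|$. The function $J$ has degree about $n$, but the cutoff is spread over a range $n$ times as long as $\log R$. These two factors cancel, so discarding the excess costs no more energy than cutting off at infinity.

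\medskip
We add a few remarks on related work. B\'ezout estimates under lower bounds on the Jacobian were obtained by Li and Taylor~\cite{LT96}. Counting stable zeros by comparison with Taylor polynomials, as we do in Lemma~\ref{L:count}, is also the method of~\cite{BPPSS}. Growth conditions ensuring that a nondegenerate self-map of $\C^N$ has dense image belong to the Chern--Wu theory; see~\cite{SW81}. That theory gives no information on a prescribed curve in the target, which is what is needed here; compare Remark~\ref{R:CW}.

The example showing that \eqref{eq:test} is necessary is a slice of a non-autonomous Fatou--Bieberbach map. The method is standard, see~\cite{RR88,PW05}, and only the growth has to be estimated. The construction for Theorem~C resembles Orevkov's embedding of the complement of a Cantor set in $\C^2$~\cite{Ore08}.

Zilber conjectured that the complex exponential field is quasiminimal, and observed that Fatou--Bieberbach maps obstruct quasiminimality in two variables; see~\cite{Kir23,Fra26}. Frank~\cite{Fra26} defines $\R$ from an explicit such map, of order one. Dembner~\cite{Dem26} answered a question of Koiran by constructing an entire function of one variable that violates quasiminimality, without control of its growth. We borrow from him the scheme of omitting a binary tree of points. Our results say nothing about the exponential function itself.

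\medskip
In \S\ref{S:eq} we reduce to transversal equations. Theorem~A$'$ is proved in \S\ref{S:par} and Theorem~A in \S\ref{S:Liou}. The last section treats omitted values and contains the proofs of Theorems~B and~C.

\section{Transversal equations}\label{S:eq}

For $A\ge1$, replacing $\psi(r)$ by $A\psi(r^A)$ does not affect \eqref{eq:test}. We refer to this as \emph{enlarging} $\psi$. Starting from finitely many functions in $\cE_\psi$, we may form sums, products, partial derivatives and restrictions to affine subspaces, finitely many times. By Cauchy's estimates, the resulting functions $g$ all satisfy
\begin{equation}\label{e:norm}
  M(r,g)\le r^{\psi(r)}\quad\text{for $r\ge e$},
\end{equation}
once $\psi$ has been suitably enlarged.

The following argument is familiar from the study of exponential varieties; compare~\cite{Wil96}.

\begin{Lemma}\label{L:trans}
Let $\cF$ be a family of entire functions on $\C^N$, and let $\cR$ be the $\C$-algebra generated by the coordinates and by the partial derivatives of all orders $\ge0$ of the members of $\cF$. Let $X$ be an irreducible component, of codimension $p$, of the common zero set of $\cF$. Then there exist $f_1,\dots,f_p\in\cR$ vanishing on $X$ such that some $p\times p$ minor of their Jacobian matrix is not identically zero on $X$.
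\end{Lemma}

\begin{proof}
Let $I\subset\cR$ be the ideal of functions vanishing on $X$. Let $q\ge0$ be maximal such that there exist $f_1,\dots,f_q\in I$ with a $q\times q$ Jacobian minor $J\notin I$. Then $q\le p$. We may assume that $J$ is taken with respect to $z_1,\dots,z_q$. For $j>q$, set
\begin{equation*}
  D_jg:=\det\frac{\partial(f_1,\dots,f_q,g)}{\partial(z_1,\dots,z_q,z_j)}.
\end{equation*}
This defines a derivation of $\cR$, and $D_jI\subset I$ by the maximality of $q$.

Pick $x\in X$ lying on no other component, with $J(x)\ne0$. Near $x$, the set $Z=\{f_1=\dots=f_q=0\}$ is a manifold of codimension $q$. Since $D_jf_i=0$ and $D_jz_l=J\delta_{jl}$ for $l>q$, the vector fields $D_j$ form a frame of its tangent bundle. If $g\in I$, then all the iterated derivatives $D_{j_1}\cdots D_{j_s}g$ vanish at $x$, so $g$ vanishes on $Z$ near $x$. As $\cF\subset I$, we get $Z\subset X$ near $x$, whence $q=p$.
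\end{proof}

\section{Parabolicity}\label{S:par}

We use the following classical criterion, see~\cite[Theorem~5.1]{Gri99}. Let $S$ be a connected Riemann surface. Suppose that for every compact $L\subset S$ there are compactly supported Lipschitz functions $\chi$, equal to $1$ on $L$, whose Dirichlet energy $E(\chi)=\int_S|\nabla\chi|^2\,dA$ is arbitrarily small. Then $S$ is \emph{parabolic}: every subharmonic function on $S$ that is bounded above is constant.

Throughout this section, $N=p+1$ and $K=10N+19$.

\subsection{Counting stable zeros}

\begin{Lemma}\label{L:count}
Let $R\ge N$, let $n\ge1$ be an integer, and let $h=(h_0,\dots,h_p)$ be an entire self-map of $\C^N$ with $\|h(z)\|\le R^{4n}$ for $\|z\|\le R^3$. Then the set
\begin{equation*}
  Z:=\{z\mid\|z\|\le R,\ h(z)=0,\ |\det Dh(z)|\ge R^{-4n}\}
\end{equation*}
has at most $(Kn)^{p+1}$ points. If $h_0$ is affine, it has at most $(Kn)^p$ points.
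\end{Lemma}

\begin{proof}
Set $\Lambda=R^{5n}$ and $\rho=\Lambda^{-N-2}$, and let $z\in Z$. By Cauchy's estimates, the entries of $Dh(z)$ are bounded by $R^{4n}$, and
\begin{equation*}
  \|h(z+v)-Dh(z)v\|\le2R^{4n}\|v\|^2\le\Lambda\|v\|^2\quad\text{for $\|v\|\le1/2$}.
\end{equation*}
Cramer's rule gives $\|Dh(z)^{-1}\|\le N!\,R^{4nN}\le\Lambda^N$. Therefore
\begin{equation}\label{e:lower}
  \|h(z+v)\|\ge\tfrac12\Lambda^{-N}\|v\|\quad\text{for $\|v\|\le2\rho$}.
\end{equation}
It follows that the polydiscs of radius $\rho$ centered at the points of $Z$ are disjoint, and that $\|h\|>\Lambda^{-2N-3}$ on their boundaries.

Let $P$ be the Taylor polynomial of $h$ at the origin, of degree $Kn$. Estimating the homogeneous parts of $h$ by Cauchy's inequality, we find that for $\|z\|\le2R$,
\begin{equation*}
  \|h(z)-P(z)\|\le R^{4n}\sum_{m>Kn}(2/R^2)^m\le R^{4n-Kn}=\Lambda^{-2N-3}.
\end{equation*}
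By Rouch\'e's theorem in several variables, $P$ has an isolated zero in each of the polydiscs. B\'ezout's theorem bounds the number of isolated zeros of $P$ by the product of the degrees of its components, and both assertions follow.
\end{proof}

\subsection{An energy estimate}

Let $f_1,\dots,f_p$, $J$ and $Y$ be as in Theorem~A$'$. Enlarge $\psi$ so that the $f_i$ and $J$ satisfy \eqref{e:norm}. The function $z_0$ is a local coordinate at every point of $Y$. We write $dA$ for the pullback of Lebesgue measure under $z_0$, and $g'=dg/dz_0$ for the derivative along $Y$ of an entire function $g$. Implicit differentiation gives
\begin{equation}\label{e:det}
  \det D(g,f_1,\dots,f_p)=J\,g'\quad\text{on $Y$}.
\end{equation}

For $R\ge e^{N}$, put $n=n(R):=\lceil\psi(R^3)\rceil$ and define a compact subset of $Y$ by
\begin{equation*}
  Y(R):=\{z\in Y\mid\|z\|\le R,\ |J(z)|\ge R^{-n}\}.
\end{equation*}
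Set $m_g=(Kn)^p$ if $g$ is one of the coordinates $z_0,\dots,z_p$, and $m_g=(Kn)^{p+1}$ if $g=J$.

\begin{Lemma}\label{L:energy}
If $g\in\{z_0,\dots,z_p,J\}$ and $R^{-n}\le a<b$, then
\begin{equation*}
  \int_{Y(R)\cap\{a\le|g|\le b\}}\left|\frac{g'}{g}\right|^2dA
  \le2\pi m_g\log\frac ba+\pi(Kn)^p.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $Y^+\subset Y(R)$ be the set where $|g'|\ge R^{-3n}$. We claim that $g$ takes each value $c$ at most $m_g$ times on $Y^+$. We may assume that $|c|\le R^{3n}$, since otherwise $c$ is not taken at all. Then $h=(g-c,f_1,\dots,f_p)$ satisfies the hypothesis of Lemma~\ref{L:count}, and $|\det Dh|\ge R^{-4n}$ on $Y^+$ by \eqref{e:det}. This proves the claim. By the change of variables formula, $Y^+$ contributes at most $2\pi m_g\log(b/a)$ to the integral.

For $g=z_0$ we have $Y^+=Y(R)$, so the claim also shows that the $dA$-measure of $Y(R)$ is at most $\pi R^2(Kn)^p$. Returning to a general $g$, the integrand is at most $R^{-4n}$ off $Y^+$. The remaining contribution is thus at most $\pi(Kn)^p$.
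\end{proof}

\subsection{Proof of Theorem~A$'$}

For $k\ge N$, set
\begin{equation*}
  t_k=2^k,\quad R_k=e^{t_k},\quad n_k=n(R_k)\quad\text{and}\quad Y_k=Y(R_k).
\end{equation*}
The sets $Y_k$ increase, and every compact subset of $Y$ is contained in one of them. Let $\theta\colon[-\infty,\infty)\to[0,1]$ be the continuous function that equals $1$ on $[-\infty,1/2]$, equals $0$ on $[1,\infty)$, and is affine in between. For $k>N$, define
\begin{equation*}
  \chi_k:=\min\left\{\theta\left(\frac{\log|z_0|}{t_k}\right),\dots,
  \theta\left(\frac{\log|z_p|}{t_k}\right),
  \theta\left(\frac{-\log|J|}{n_kt_k}\right)\right\}.
\end{equation*}
This is a Lipschitz function on $Y$ supported in $Y_k$. It equals $1$ on $Y_{k-1}$, because $t_{k-1}=t_k/2$ and $n_{k-1}\le n_k$.

Almost everywhere on $Y_k$, the gradient of $\chi_k$ is that of one of the functions in the minimum. We apply Lemma~\ref{L:energy} to the coordinates with $(a,b)=(R_k^{1/2},R_k)$, and to $J$ with $(a,b)=(R_k^{-n_k},R_k^{-n_k/2})$. This yields
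\begin{multline*}
  E(\chi_k)\le\frac{4\pi N}{t_k^2}(Kn_k)^p(t_k+1)\\
  +\frac{4\pi}{n_k^2t_k^2}\left((Kn_k)^{p+1}n_kt_k+(Kn_k)^p\right)
  \le C\,\frac{n_k^p}{t_k},
\end{multline*}
where $C$ depends only on $p$.

Put $c_k=t_k/n_k^p$. Since $\psi$ is nondecreasing and $n_k\le2\psi(R_k^3)$, we have
\begin{equation*}
  \int_{R_k^3}^{R_{k+1}^3}\frac{dr}{r\,\psi(r)^p}\le\frac{3t_k}{\psi(R_k^3)^p}\le3\cdot2^pc_k.
\end{equation*}
Hence $\sum_kc_k=\infty$ by \eqref{eq:test}. Given $m>l\ge N$, set $c=\sum_{k=l+1}^mc_k$ and $\chi=c^{-1}\sum_{k=l+1}^mc_k\chi_k$. Then $\chi$ has compact support and equals $1$ on $Y_l$. The gradient of $\chi_k$ vanishes almost everywhere off $Y_k\setminus Y_{k-1}$, and these sets are disjoint. Thus
\begin{equation*}
  E(\chi)=c^{-2}\sum_{k=l+1}^mc_k^2\,E(\chi_k)\le C/c,
\end{equation*}
which tends to $0$ as $m\to\infty$. Restricting $\chi$ to a component of $Y$, we see that this component is parabolic.

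\section{The Liouville property}\label{S:Liou}

We now prove Theorem~A, and then give the example announced in the introduction.

\subsection{Divergent case}

Assume \eqref{eq:test}, and let $X\subset\C^N$ be as in~(i). We may suppose that $m:=N-p\ge1$. Choose $f_1,\dots,f_p$ and a minor $J$ as in Lemma~\ref{L:trans}, and order the coordinates so that $J$ is taken with respect to the last $p$ of them.

The set $Z=\{f_1=\dots=f_p=0,\ J\ne0\}$ is a manifold of dimension $m$, and the projection $\pi\colon Z\to\C^m$ onto the first $m$ coordinates is a local biholomorphism. As $X$ is irreducible of dimension $m$, the set $X^\circ=X\cap\{J\ne0\}$ is a connected component of $Z$. In particular, $X^\circ\subset X_{\reg}$.

Let $u$ be psh and bounded above on $X_{\reg}$. For any affine line $\ell\subset\C^m$, we can apply Theorem~A$'$ to the restrictions of the $f_i$ to $\ell\times\C^p$, after enlarging $\psi$. Thus $u$ is constant, possibly equal to $-\infty$, on each component of $X^\circ\cap\pi^{-1}(\ell)$. Now let $x\in X^\circ$, and take a neighborhood of $x$ that $\pi$ maps biholomorphically onto a ball centered at $\pi(x)$. Using all lines through $\pi(x)$, we find that $u=u(x)$ on this neighborhood. Hence $u$ is constant on $X^\circ$. Since $X_{\reg}\setminus X^\circ$ has measure zero and $u$ is psh, it is constant on $X_{\reg}$. This proves (ii)$\Rightarrow$(i).

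\subsection{Convergent case}

The converse follows from the next result.

\begin{Prop}\label{P:sharp}
If the integral in \eqref{eq:test} converges, then there exist functions $f_0,\dots,f_p\in\cE_\psi$ on $\C^{p+1}$ that vanish at the origin, have nowhere vanishing Jacobian determinant, and are such that $f_0$ is bounded on $X=\{f_1=\dots=f_p=0\}$.
\end{Prop}

Indeed, $X$ is then a nonempty smooth curve on which $f_0$ is a bounded local coordinate.

\begin{proof}
For $j\ge0$, let $\tau_j$ be the supremum of $\{1\}\cup\{t\ge1\mid\psi(e^t)^p\le2^j\}$. By Fubini's theorem,
\begin{equation*}
  \sum_{j\ge0}2^{-j}(\tau_j-1)\le2\int_1^\infty\psi(e^t)^{-p}\,dt<\infty.
\end{equation*}
Set $A_j=2^{j+4}e^{\tau_j}$. Then $A_{j+1}\ge2A_j$ and $\sum_j2^{-j}\log A_j<\infty$. We study sequences $(x_j)_{j\ge-p}$ satisfying
\begin{equation}\label{e:rec}
  x_{j+1}=x_{j-p}+x_j^2/A_j\quad\text{for $j\ge0$}.
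\end{equation}

Index the coordinates of $\C^{p+1}$ by $\Z/(p+1)\Z$. Let $S_j$ be the shear that subtracts $z_j^2/A_j$ from the coordinate $z_{j+1}$. Given $r\ge e$, let $l\ge0$ be minimal with $A_l\ge16r$. On the polydisc of radius $2r$, the map $S_j$ moves points by at most $4r^2/A_j$, and it has Lipschitz constant at most $1+4r/A_j$. Since $\sum_{j\ge l}4r/A_j\le1/2$, the maps $S_k\circ\dots\circ S_m$ with $l\le k\le m$ send the polydisc of radius $r$ into that of radius $2r$, and they converge uniformly there as $m\to\infty$. Consequently, for every $k\ge0$ we obtain an entire map
\begin{equation*}
  H_k=\lim_{m\to\infty}S_k\circ\dots\circ S_m
\end{equation*}
with Jacobian determinant $1$, such that $H_k(0)=0$ and $H_k=S_k\circ H_{k+1}$.

For $k-p\le j\le k$, let $x_j(z)$ be the coordinate of $H_k(z)$ of index $j$ modulo $p+1$. The relation $H_k=S_k\circ H_{k+1}$ shows that this is independent of $k$, and that \eqref{e:rec} holds. Set $f_i=x_{-i}$ for $0\le i\le p$. These are the components of $H_0$.

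We first estimate their growth. Let $\|z\|\le r$ and put $\mu_i=\max\{2r,\sup_{j\ge i}|x_j(z)|\}$. Then $\mu_i=2r$ for $i\ge l-p$. In particular, the sequence $(x_j(z))$ is bounded. Solving \eqref{e:rec} for $x_{j-p}$ gives $\mu_i\le\mu_{i+p}^2$ for $i\ge-p$, so
\begin{equation*}
  \log\mu_{-p}\le2^{\lceil l/p\rceil}\log2r.
\end{equation*}
If $l\ge1$, then $A_{l-1}<16r$ implies $\log r>\tau_{l-1}$, and hence $\psi(r)^p>2^{l-1}$. In all cases $2^{\lceil l/p\rceil}\le2\psi(r)$. Thus $f_i\in\cE_\psi$.

It remains to bound $f_0$ on $X$. Set $s_j=2^j\sum_{i\ge j}2^{-i}\log(4A_i)$, so that
\begin{equation*}
  s_j\ge\log(4A_j)\quad\text{and}\quad s_{j+1}=2s_j-2\log(4A_j).
\end{equation*}
Suppose a solution of \eqref{e:rec} satisfies $|x_j|=\max_{i\le j}|x_i|\ge e^{s_j}$ for some $j\ge0$. Then
\begin{equation*}
  |x_{j+1}|\ge\frac{|x_j|^2}{2A_j}\ge\max\{2|x_j|,e^{s_{j+1}}\}.
\end{equation*}
So the same condition holds for $j+1$, and the solution is unbounded. On $X$ we have $x_{-p}=\dots=x_{-1}=0$, and the solution is bounded. Therefore $|f_0|<e^{s_0}$ on $X$.
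\end{proof}

\subsection{An irreducible curve of large area}\label{S:example}

The following variant of the example in~\cite{CS72} is not needed for our theorems.

\begin{Prop}
Let $\psi$ be unbounded and let $\Phi\colon\R_+\to\R_+$ be nondecreasing. There exist $f_1,f_2\in\cE_\psi$ on $\C^3$ and an irreducible one-dimensional component $X$ of $\{f_1=f_2=0\}$ whose area in $\{\|z\|\le r\}$ is at least $\Phi(r)$ for all large $r$.
\end{Prop}

\begin{proof}
Pick real numbers $a_k\ge e$, $k\ge1$, with $a_{k+1}\ge2a_k$ and $\psi(a_k)\ge k$. Then $\log\prod_k(1+r/a_k)=O(\psi(r)\log r)$. Set
\begin{equation*}
  g(x)=\prod_j(1-x/a_j)\quad\text{and}\quad g_k(x)=\prod_{j\ne k}(1-x/a_j).
\end{equation*}
Choose positive integers $d_k\ge\Phi(2a_{k+1})$, and then $\e_k>0$ such that $\e_kr^{d_k}\le2^{-k}r^{\psi(r)}$ for $r\ge e$. For any sequence with $0<\delta_{k+1}\le\delta_k/2$ and $\delta_1\le1/8$, the functions
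\begin{equation*}
  f_1=y\,g(x)-\sum_k\delta_kg_k(x)\quad\text{and}\quad f_2=\sum_k\e_kg_k(x)(u-y^{d_k})
\end{equation*}
of $(x,y,u)$ lie in $\cE_\psi$. For $x$ outside a closed discrete subset of $\C$, the equations $f_1=f_2=0$ determine $y$ and $u$ as holomorphic functions of $x$. The closure $X$ of this graph is an irreducible component of the zero set.

Fix $\delta_1,\dots,\delta_{k-1}$ and put $c_k=\sum_{j<k}\delta_j/(1-a_k/a_j)$, so that $|c_k|\le1/4$. Parametrize $X$ by $x=a_k(1-\delta_k/s)$. As $\delta_k\to0$, we have
\begin{equation*}
  y\to s+c_k\quad\text{and}\quad u\to(s+c_k)^{d_k},
\end{equation*}
locally uniformly in $s\in\C^*$ and uniformly in the $\delta_j$ with $j>k$. The integral of $|du/ds|^2$ over the annulus $1/2\le|s+c_k|\le1$ therefore tends to $\pi d_k(1-4^{-d_k})>d_k$. If the $\delta_k$ are successively chosen small enough, then $X$ has area at least $d_k$ in $\{\|z\|\le2a_k\}$ for every $k$.
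\end{proof}

\section{Omitted values}\label{S:omit}

The Liouville property yields a weak form of Picard's theorem, with no condition on the growth of the function.

\begin{Lemma}\label{L:Picard}
Suppose $X$ has the Liouville property, and let $Z\subsetneq X$ be an analytic subset. Then any nonconstant holomorphic function $h$ on $X_{\reg}\setminus Z$ omits only a polar set of values.
\end{Lemma}

\begin{proof}
The image $\Omega$ of $h$ is a domain in $\C$. If its complement is not polar, then $\Omega$ has a Green function, and so it carries a nonconstant negative subharmonic function $v$; see~\cite[\S4.4]{Ran95}. The function $v\circ h$ is psh, negative and nonconstant. Being bounded above, it extends across $Z$ to a psh function on $X_{\reg}$, a contradiction.
\end{proof}

\begin{Rmk}\label{R:CW}
Let $F$ be a self-map of $\C^N$ with components in $\cE_\psi$, and assume \eqref{eq:test} for $p=N-1$. Then \eqref{eq:test} also holds for smaller $p$. The preimage of an irreducible algebraic curve $\Gamma$ is defined by functions in $\cE_\psi$. The argument above thus shows that, for \emph{every} such $\Gamma$, the set $F(\C^N)\cap\Gamma$ is countable or has polar complement in $\Gamma$.
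\end{Rmk}

\subsection{Proof of Theorem~B}

The class $\cS_0$ contains the polynomials and is closed under composition. Hence every term, with parameters, defines a function in $\cS_0$. An existentially definable subset of $\C$ is therefore a finite union of sets of the form
\begin{equation*}
  z_1\bigl(\{f_1=\dots=f_s=0,\ g\ne0\}\bigr),
\end{equation*}
where $f_i,g\in\cS_0$ are functions on some $\C^N$, and $z_1$ is the first coordinate.

The $f_i$ lie in $\cE_\psi$ for $\psi(r)=(\log r)^{1/N}$, and \eqref{eq:test} holds for all $p\le N$. By Theorem~A, or by the classical Liouville theorem in codimension zero, each of the countably many irreducible components of $\{f_1=\dots=f_s=0\}$ has the Liouville property. If $z_1$ is constant on all the components on which $g\not\equiv0$, then our set is countable. Otherwise it has polar complement, by Lemma~\ref{L:Picard}.

Now let $\alpha>0$. Pick $p>1/\alpha$ and apply Proposition~\ref{P:sharp} with $\psi(r)=(\log r)^\alpha$. The set $f_0(X)$ is nonempty, bounded, open and existentially definable.

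\subsection{Proof of Theorem~C}

Set $w(r)=r^{\psi(r)}$ for $r\ge e$ and $w(r)=w(e)$ for $0\le r\le e$. As $\psi$ is unbounded, $w$ grows faster than any polynomial. We construct dominant polynomial maps $G_k\colon\C^2\to\C^2$ and finite sets $L_k\subset\R$ such that $G_k$ omits $L_k\times\{1\}$. We start with
\begin{equation*}
  G_1(x,y)=(x,y(1-x))\quad\text{and}\quad L_1=\{1\}.
\end{equation*}
Write $B_k=\{\|z\|\le k+1\}$. The map $G_1$ is a local biholomorphism at its fixed point $(0,1)$. By Rouch\'e's theorem there is $\e_0\in(0,1)$ such that any entire map within $\e_0$ of $G_1$ on $B_1$ has $(0,1)$ in the interior of its image.

Suppose $G_k$ and $L_k$ have been constructed. Let $\e_k>0$ be the distance from $G_k(B_k)$ to $L_k\times\{1\}$. For $\delta>0$, consider
\begin{equation*}
  Z_\delta:=G_k^{-1}\bigl((L_k+\delta)\times\{1\}\bigr).
\end{equation*}
Since $G_k$ is dominant, $G_k^{-1}(\C\times\{1\})$ is an algebraic set of dimension at most one, so only finitely many points of $\C\times\{1\}$ have an infinite fiber. For small $\delta$, the set $Z_\delta$ thus has at most $D:=(\#L_k)(\deg G_k)^2$ points. Moreover, $Z_\delta$ leaves every compact set as $\delta\to0$, because $G_k$ omits $L_k\times\{1\}$.

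Choose unitary linear coordinates $(\lambda,\mu)$ on $\C^2$, depending on $\delta$, such that
\begin{equation*}
  |\lambda(\zeta)|^2\ge\frac{|\zeta|^2}{2D}\quad\text{and}\quad\mu(\zeta)\ne0
  \quad\text{for all $\zeta\in Z_\delta$},
\end{equation*}
where $|\zeta|$ is the Euclidean norm. A random choice works with probability at least $1/2$, since $|\lambda(\zeta)|^2/|\zeta|^2$ is uniformly distributed on $[0,1]$. In these coordinates, define
\begin{equation*}
  \Psi_\delta(\lambda,\mu)=\Bigl(\lambda,\ \mu\prod_{\zeta\in Z_\delta}\bigl(1-\lambda/\lambda(\zeta)\bigr)\Bigr).
\end{equation*}
This map is dominant, has degree at most $D+1$, and omits $Z_\delta$. It converges to the identity, coefficient by coefficient, as $\delta\to0$.

Hence $G_k\circ\Psi_\delta$ converges coefficientwise to $G_k$, with degree bounded independently of $\delta$. Put $\eta_k=2^{-k-2}\min\{\e_0,\dots,\e_k\}$ and $\delta_0=1$. We can then choose $\delta=\delta_k$ so small that $\delta_k\le\min\{\eta_k,\delta_{k-1}/3\}$ and the map $G_{k+1}:=G_k\circ\Psi_{\delta_k}$ satisfies
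\begin{equation}\label{e:close}
  \|G_{k+1}(z)-G_k(z)\|\le\eta_k\,\frac{w(\|z\|)}{w(k+1)}\quad\text{for all $z\in\C^2$}.
\end{equation}
It omits $L_{k+1}\times\{1\}$, where $L_{k+1}:=L_k\cup(L_k+\delta_k)$. This finishes the inductive step.

By \eqref{e:close}, the maps $G_k$ converge to an entire map $F$ with $\|F(z)-G_1(z)\|\le w(\|z\|)$. Its components therefore lie in $\cE_\psi$. Further, $\|F-G_k\|\le\frac14\min\{\e_0,\e_k\}$ on $B_k$. Taking $k=1$, we see that the image of $F$ contains a neighborhood of $(0,1)$.

Finally, consider the Cantor set
\begin{equation*}
  L:=\Bigl\{1+\sum_{j\ge1}e_j\delta_j\Bigm|e_j\in\{0,1\}\Bigr\}.
\end{equation*}
Each of its points is within $\sum_{j\ge k}\delta_j\le\e_k/4$ of $L_k$. Hence $F(B_k)$ is disjoint from $L\times\{1\}$ for every $k$, and $F$ omits $L\times\{1\}$, as required.

\begin{thebibliography}{BPPSS24}

\bibitem[BPPSS24]{BPPSS}
L.~Buhovsky, I.~Polterovich, L.~Polterovich, E.~Shelukhin and V.~Stojisavljevi\'c.
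\newblock\emph{Persistent transcendental B\'ezout theorems}.
\newblock Forum Math. Sigma \textbf{12} (2024).

\bibitem[CS72]{CS72}
M.~Cornalba and B.~Shiffman.
\newblock\emph{A counterexample to the ``transcendental Bezout problem''}.
\newblock Ann.\ of Math. \textbf{96} (1972), 402--406.

\bibitem[Dem26]{Dem26}
S.~Dembner.
\newblock\emph{An entire function that violates quasiminimality}.
\newblock\texttt{arXiv:2610.08071}.

\bibitem[Fra26]{Fra26}
M.~Frank.
\newblock\emph{A Fatou--Bieberbach definition of the reals that does not come from exponential quotients}.
\newblock\texttt{arXiv:2612.11794}.

\bibitem[Gri99]{Gri99}
A.~Grigor'yan.
\newblock\emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}.
\newblock Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem[Kan89]{Kan89}
H.~Kaneko.
\newblock\emph{A stochastic approach to a Liouville property for plurisubharmonic functions}.
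\newblock J. Math. Soc. Japan \textbf{41} (1989), 291--299.

\bibitem[Kir23]{Kir23}
J.~Kirby.
\newblock\emph{Around Zilber's quasiminimality conjecture}.
\newblock\texttt{arXiv:2306.05811}.

\bibitem[LT96]{LT96}
B.~Q.~Li and B.~A.~Taylor.
\newblock\emph{On the B\'ezout problem and area of interpolating varieties in $\C^n$}.
\newblock Amer. J. Math. \textbf{118} (1996), 989--1010.

\bibitem[Ore08]{Ore08}
S.~Yu.~Orevkov.
\newblock\emph{Proper analytic embedding of $\C\mathbf{P}^1$ minus a Cantor set into $\C^2$}.
\newblock Russian Math. Surveys \textbf{63} (2008), 168--169.

\bibitem[PW05]{PW05}
H.~Peters and E.~F.~Wold.
\newblock\emph{Non-autonomous basins of attraction and their boundaries}.
\newblock J. Geom. Anal. \textbf{15} (2005), 123--136.

\bibitem[Ran95]{Ran95}
T.~Ransford.
\newblock\emph{Potential theory in the complex plane}.
\newblock Cambridge University Press, Cambridge, 1995.

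\bibitem[RR88]{RR88}
J.-P.~Rosay and W.~Rudin.
\newblock\emph{Holomorphic maps from $\C^n$ to $\C^n$}.
\newblock Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem[SW80]{SW80}
N.~Sibony and P.-M.~Wong.
\newblock\emph{Some results on global analytic sets}.
\newblock In \emph{S\'eminaire Lelong--Skoda 1978/79}, 221--237.
\newblock Lecture Notes in Math., 822. Springer, Berlin, 1980.

\bibitem[SW81]{SW81}
N.~Sibony and P.-M.~Wong.
\newblock\emph{Some remarks on the Casorati--Weierstrass theorem}.
\newblock Ann. Polon. Math. \textbf{39} (1981), 165--174.

\bibitem[Tak93]{Tak93}
K.~Takegoshi.
\newblock\emph{A Liouville theorem on an analytic space}.
\newblock J. Math. Soc. Japan \textbf{45} (1993), 301--311.

\bibitem[Wil96]{Wil96}
A.~J.~Wilkie.
\newblock\emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}.
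\newblock J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
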